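# Resultants, Quillen metrics, and Mumford isomorphisms over the universal commensurability Teichmüller space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas, Nag and Sullivan assembled the determinant bundles, Quillen metrics and Mumford isomorphisms of all genera into equivariant objects over the direct limit of Teichmüller spaces. Their theorem is proved here without Deligne pairings and without the functorial Riemann–Roch theorem. The connecting maps come from a single rule: the resultant of two holomorphic 1-forms is sent to the resultant of their pullbacks.

## 1. Introduction

Let $g\ge 2$ and $n\in\mathbb Z$. Over the Teichmüller space $\mathcal T_g$, the determinants of the cohomology of $n$-differentials form a holomorphic line bundle $DET_n$. It carries a Quillen metric and a unitary action of the mapping class group $MC_g$. By Mumford [Mum, Theorem 5.10], together with Serre duality, there is an $MC_g$-equivariant holomorphic isomorphism

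$$DET_0^{\,e_n}\longrightarrow DET_n,\qquad e_n=6n^2-6n+1 .\tag{1.1}$$

Any such map is called a *Mumford isomorphism*. Throughout, exponents on lines, on their vectors and on linear maps between them denote tensor powers.

The main theorem of Biswas, Nag and Sullivan [BNS, Theorem 5.5] makes (1.1) independent of the genus. The bundles $\mathcal L_n=DET_n^{12}$, taken over all finite unbranched coverings of a surface, have a direct limit. It is a hermitian $\mathbb C^*\otimes\mathbb Q$ bundle over the universal commensurability Teichmüller space $\mathcal T_\infty$. The commensurability modular group $CM_\infty$ acts on it, and (1.1) survives in the limit. We reprove all of this as Theorem 5.3.

The essential task is to attach to each covering $\pi:Y\to X$, of degree $d$, a holomorphic isometry

$$\mathcal L_n(X)^{d}\longrightarrow \mathcal T(\pi)^*\mathcal L_n(Y),\tag{1.2}$$

where $\mathcal T(\pi)$ is the induced embedding of Teichmüller spaces. The two sides have the same curvature, so an isometry exists and is unique up to a phase. The difficulty is to choose the phases compatibly with every composition of coverings.

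In [BNS] this is done with Deligne's functorial Riemann–Roch isomorphism and its metric refinement [D], normalized by a result of Gillet and Soulé [GS]. These turn determinant bundles into Deligne pairings. A metrized projection formula for the pairings, and its transitivity in towers, then give the result. We know of no other proof of the full theorem. Biswas and Nag [BN1] used curvature in place of Deligne's theorem, but their result concerns rational line bundles over towers of characteristic coverings.

We fix the phases by naming a vector on each side. Two holomorphic 1-forms $a,b$ with no common zero have a *resultant* $R(a,b)$. This is a nonzero vector in $DET_0\otimes DET_1^{-2}\otimes DET_2$, a bundle which (1.1) identifies with $\mathcal L_0$ because $1-2+13=12$. We define (1.2) by

$$R(a,b)^d\longmapsto R(\pi^*a,\pi^*b).\tag{1.3}$$

The mean value property of harmonic functions shows that these two vectors have the same norm. Their ratio is therefore a holomorphic function of $(a,b)$ of modulus one, so (1.3) does not depend on the pair. Compatibility with composition is then just the identity $(\pi\circ\rho)^*=\rho^*\pi^*$ for 1-forms.

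Besides standard facts on determinants and Teichmüller spaces, the argument uses two theorems: Mumford's (1.1), and the curvature formula (2.2) for Quillen metrics. Both concern a fixed genus, and neither says anything about phases.

The individual tools are old. The description of resultants as determinants of Koszul complexes goes back to Cayley; see [KM] and [GKZ]. Our $R(a,b)$ is the determinantal counterpart of Deligne's symbol $\langle a,b\rangle$ (see [D], [Du], [EF, §6]), so (1.3) corresponds to the map on symbols in [BNS]. We use nothing from that theory. The deformation in Lemma 2.3 is borrowed from the theory of Bott–Chern classes in [BGS]. Lemma 3.2 is a standard kind of argument; compare [BK] and [T, §5.2]. The power law maps and the direct limit in Sections 4 and 5 are due to [BNS]. Our contribution is to take (1.3) as the definition and to deduce its consistency from the equality of norms.

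We do not treat the auxiliary Lemma 2.9 of [BNS] for arbitrary line bundles, since the main theorem does not require it. Nor do we address the problem, posed there, of extending the bundles to the completion of $\mathcal T_\infty$.

## 2. A lemma on resultants

All surfaces are closed, connected, oriented and of genus at least two. All coverings are finite, unbranched and orientation preserving. Riemann surfaces carry their Poincaré metrics, so holomorphic coverings are local isometries.

For a holomorphic vector bundle $E$ on a Riemann surface $X$, put

$$\lambda(E)=\det H^0(X,E)\otimes\det H^1(X,E)^{-1}.$$

A hermitian metric on $E$ gives the *Quillen metric* on $\lambda(E)$ [Q]. Its squared norm is the squared $L^2$ norm divided by the zeta-regularized determinant of $\bar\partial^*\bar\partial$.

An exact sequence $\mathcal E:0\to A\to B\to C\to 0$ of holomorphic bundles gives, through its cohomology sequence, an isomorphism $\lambda(B)\to\lambda(A)\otimes\lambda(C)$. We view it as a nonzero vector

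$$\sigma(\mathcal E)\in\lambda(\mathcal E):=\lambda(A)\otimes\lambda(B)^{-1}\otimes\lambda(C).\tag{2.1}$$

Isomorphisms of exact sequences preserve $\sigma$. In a holomorphic family, the lines $\lambda$ form holomorphic line bundles and $\sigma$ is a holomorphic section, compatibly with base change ([KM], [BGS]).

If $\mathcal E$ is the split sequence of an orthogonal direct sum $B=A\oplus C$, then $\|\sigma(\mathcal E)\|=1$, because the Laplacian and the harmonic spaces are orthogonal sums too. We use this isometry to identify $\lambda(A\oplus C)$ with $\lambda(A)\otimes\lambda(C)$.

Our analytic input is the *curvature formula* [BGS, Theorem 0.1]. Let $\mathcal X\to S$ be a holomorphic family of Riemann surfaces over a complex manifold, and let $E$ be a hermitian holomorphic vector bundle on $\mathcal X$. Then the Quillen metric on $\lambda(E)$ is smooth, and there is an equality of Chern–Weil forms

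$$c_1(\lambda(E))=\Big[\int_{\mathcal X/S}\operatorname{ch}(E)\operatorname{Td}(T_{\mathcal X/S})\Big]^{(1,1)}.\tag{2.2}$$

(The theorem requires the family to be Kähler locally over $S$. This follows from the tricanonical embedding.)

**Lemma 2.3.** *Let $p:Y\to X$ be a holomorphic covering of degree $d$. Let $\mathcal E:0\to A\xrightarrow{\,i\,}B\xrightarrow{\,j\,}C\to0$ be an exact sequence of holomorphic bundles on $X$, with arbitrary hermitian metrics, and give $p^*\mathcal E$ the pulled back metrics. Then*

$$\|\sigma(p^*\mathcal E)\|=\|\sigma(\mathcal E)\|^d .$$

**Proof.** We deform $\mathcal E$ to a split sequence. For $t\in\mathbb C$, let $B_t$ be the cokernel of $(i,-t):A\to B\oplus A$. Since $i$ is injective on fibers, the $B_t$ form a holomorphic vector bundle on $X\times\mathbb C$. The inclusion of the summand $A$, and the map $j$, give a holomorphic family of exact sequences

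$$\mathcal E_t:\quad 0\to A\to B_t\to C\to 0.\tag{2.4}$$

The sequence $\mathcal E_0$ is split, with $B_0=C\oplus A$. For $t\neq0$, the inclusion of $B$ identifies $B_t$ with $B$, and $\mathcal E_t$ becomes $\mathcal E$ with $i$ replaced by $i/t$.

Keep the metrics on $A$ and $C$ fixed. By a partition of unity, choose a smooth metric on the family $B_t$ which is the orthogonal sum at $t=0$ and is the metric of $B$ for $|t|\ge 1/2$. Put

$$h(t)=\log\|\sigma(p^*\mathcal E_t)\|-d\log\|\sigma(\mathcal E_t)\|.$$

Apply (2.2) to each of the three bundles in (2.4). The integrands on $Y\times\mathbb C$ are the pullbacks of those on $X\times\mathbb C$, so $c_1(\lambda(p^*\mathcal E_t))=d\,c_1(\lambda(\mathcal E_t))$. Since the sections $\sigma$ are holomorphic and nowhere zero, this says that $h$ is harmonic on $\mathbb C$.

At $t=0$ both sequences split orthogonally, so $h(0)=0$. For $|t|=1$, multiplication by $t$ on $A$ gives an isometric isomorphism $\mathcal E\cong\mathcal E_t$. Thus on the unit circle $h$ has the constant value $\log\|\sigma(p^*\mathcal E)\|-d\log\|\sigma(\mathcal E)\|$. By the mean value property, this constant is $0$. $\square$

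Let $K$ be the canonical bundle of $X$. Let $P(X)\subset H^0(X,K)^{\oplus2}$ be the set of pairs with no common zero. It is nonempty because $K$ has no base points. Its complement is algebraic, being the projection of $\{(x,a,b):a(x)=b(x)=0\}$ along the projective curve $X$. Hence $P(X)$ is open and *connected*.

Each $(a,b)\in P(X)$ gives an exact Koszul sequence

$$0\longrightarrow\mathcal O\xrightarrow{\ f\mapsto(fa,\,fb)\ }K\oplus K\xrightarrow{\ (u,v)\mapsto bu-av\ }K^2\longrightarrow0 .\tag{2.5}$$

The *resultant* of $a$ and $b$ is the vector $\sigma$ of this sequence:

$$R(a,b)\in N(X):=\lambda(\mathcal O)\otimes\lambda(K)^{-2}\otimes\lambda(K^2).\tag{2.6}$$

It is nonzero and depends holomorphically on $(a,b)$. The Poincaré metric induces metrics on the powers of $K$, and hence a Quillen metric on $N(X)$.

**Lemma 2.7.** *(i) For a holomorphic covering $p:Y\to X$ of degree $d$, there is a unique linear map $\gamma(p):N(X)^d\to N(Y)$ such that*

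$$\gamma(p)\big(R(a,b)^d\big)=R(p^*a,p^*b)\qquad\text{for all }(a,b)\in P(X).$$

*It is an isometry. If $d=1$, it is the map induced by the isomorphism $p$.*

*(ii) For a further holomorphic covering $q:Z\to Y$, we have $\gamma(p\circ q)=\gamma(q)\circ\gamma(p)^{\deg q}$.*

*(iii) In a holomorphic family of coverings over a complex manifold, the maps $\gamma(p)$ form a holomorphic isomorphism of line bundles.*

**Proof.** (i) Since $p$ is a local isometry, $p^*K_X=K_Y$ as hermitian bundles. So the Koszul sequence of $(p^*a,p^*b)$, with its metrics, is the pullback of that of $(a,b)$. By Lemma 2.3, the holomorphic map

$$P(X)\longrightarrow \operatorname{Hom}\big(N(X)^d,N(Y)\big),\qquad (a,b)\longmapsto R(p^*a,p^*b)\big/R(a,b)^d$$

takes its values in the unit circle of a fixed hermitian line. As $P(X)$ is connected, the map is constant. Its value is $\gamma(p)$. The last assertion holds because isomorphisms preserve $\sigma$.

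(ii) Both sides send $R(a,b)^{\deg p\,\deg q}$ to $R(q^*p^*a,q^*p^*b)$.

(iii) The spaces $H^0(X_s,K)$ form a holomorphic vector bundle over the base, and having no common zero is an open condition. So locally there is a holomorphic choice $(a_s,b_s)\in P(X_s)$. Then $\gamma(p_s)$ takes the holomorphic frame $R(a_s,b_s)^d$ to the holomorphic frame $R(p_s^*a_s,p_s^*b_s)$. $\square$

## 3. Determinant bundles and maps of Teichmüller spaces

As in [BNS], let $\mathcal S$ be the category with one pointed topological surface of each genus $g\geq2$, whose morphisms are the based isotopy classes of pointed coverings. For an object $X$, write $\mathcal T(X)$ for its Teichmüller space, a contractible complex manifold. Write $\mathcal C(X)\to\mathcal T(X)$ for the universal family, and $X_\tau$ for its fiber over $\tau$ (see [N]).

Let $\pi:Y\to X$ be a morphism. Pulling back complex structures gives a holomorphic embedding $\mathcal T(\pi):\mathcal T(X)\to\mathcal T(Y)$ and a holomorphic family of coverings $\mathcal T(\pi)^*\mathcal C(Y)\to\mathcal C(X)$. Its member

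$$p_\tau:Y_{\mathcal T(\pi)\tau}\longrightarrow X_\tau$$

is the unique holomorphic covering homotopic to $\pi$. These families are therefore compatible with composition.

Let $\omega$ be the relative cotangent bundle of $\mathcal C(X)$. On $\mathcal T(X)$ we have the equivariant hermitian line bundles

$$DET_n=\lambda(\omega^n),\qquad \mathcal L_n(X)=DET_n^{12},\qquad \mathcal N=DET_0\otimes DET_1^{-2}\otimes DET_2 .$$

The fiber of $\mathcal N$ at $\tau$ is $N(X_\tau)$. In [BNS] the metrics on all the $DET_n$ are multiplied by a constant depending only on the genus. That changes neither their curvatures nor the metric on $\mathcal N$, so what follows holds for either normalization.

The coefficient of $x^2$ in $e^{nx}(1-x/2+x^2/12)$ is $e_n/12$. Hence (2.2) gives

$$c_1(DET_n)=\frac{e_n}{12}\int_{\mathcal C(X)/\mathcal T(X)}c_1(\omega)^2=e_n\,c_1(DET_0).\tag{3.1}$$

**Lemma 3.2.** *For each $g$ and $n$ there is an isometric Mumford isomorphism $\mu_n:DET_0^{\,e_n}\to DET_n$. It is unique up to a constant of modulus one.*

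**Proof.** Let $m$ be any Mumford isomorphism. The function $\log\|m\|$ on $\mathcal T_g$ is $MC_g$-invariant, and it is pluriharmonic by (3.1). Write it as $\operatorname{Re}\varphi$ with $\varphi$ holomorphic. For $f\in MC_g$, the difference $\varphi\circ f-\varphi$ is an imaginary constant. These constants define a homomorphism $MC_g\to i\mathbb R$, which vanishes because $MC_g$ has finite abelianization [FM, §5.1]. So $\mu_n=e^{-\varphi}m$ is an equivariant isometry. The ratio of two holomorphic isometries is a holomorphic function of modulus one, hence constant. $\square$

Fix one $\mu_n$ for each $g$ and $n$, with $\mu_0=\mathrm{id}$. *No compatibility between different genera is required.* Since $e_1=1$ and $e_2=13$, the maps $\mu_1$ and $\mu_2$ give an identification $\nu_0:\mathcal N\to DET_0^{\,1-2+13}=\mathcal L_0(X)$. We obtain equivariant holomorphic isometries

$$\nu_n=\mu_n^{12}\circ\nu_0^{\,e_n}:\ \mathcal N^{e_n}\longrightarrow\mathcal L_n(X).\tag{3.3}$$

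For $(a,b)\in P(X_\tau)$, put $r_n(a,b)=\nu_n\big(R(a,b)^{e_n}\big)$. This is a nonzero vector in the fiber of $\mathcal L_n(X)$ at $\tau$.

**Theorem 3.4.** *For each $n$ and each morphism $\pi:Y\to X$ of degree $d$, there is a unique holomorphic isometry $\Gamma_n(\pi):\mathcal L_n(X)^d\to\mathcal T(\pi)^*\mathcal L_n(Y)$ such that*

$$\Gamma_n(\pi)\big(r_n(a,b)^d\big)=r_n(p_\tau^*a,p_\tau^*b)$$

*for all $\tau$ and all $(a,b)\in P(X_\tau)$. If $d=1$, it is the natural action of the mapping class $\pi$.*

**Proof.** By Lemma 2.7, the maps $\gamma(p_\tau)^{e_n}$ form a holomorphic isometry. Transport it by the isometries $\nu_n$ for $X$ and for $Y$. Uniqueness holds because $r_n(a,b)\ne0$. The last assertion follows from Lemma 2.7(i) and the equivariance of $\nu_n$. $\square$

**Remark 3.5.** By equivariance, the value of $\nu_n$ at $\tau$ depends only on the Riemann surface $X_\tau$, and not on its marking. So the value of $\Gamma_n(\pi)$ at $\tau$ depends only on the holomorphic covering $p_\tau$. It is thus defined for every family of coverings and commutes with base change. This is the meaning of "canonical" in [BNS].

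## 4. Power law maps of principal bundles

Let $\mathcal L_n(X)^\times$ be the principal $\mathbb C^*$ bundle of nonzero vectors in $\mathcal L_n(X)$. For $\pi:Y\to X$ of degree $d$, define

$$\begin{aligned}\Omega_n(\pi)&:\mathcal L_n(X)^\times\to\mathcal L_n(Y)^\times,& v&\mapsto\Gamma_n(\pi)(v^d),\\ M_n&:\mathcal L_0(X)^\times\to\mathcal L_n(X)^\times,& v&\mapsto\mu_n^{12}(v^{e_n}).\end{aligned}\tag{4.1}$$

The first map covers $\mathcal T(\pi)$. The second covers the identity, and is the Mumford isomorphism written as a map of principal bundles. In terms of resultants, for $z\in\mathbb C^*$,

$$\Omega_n(\pi)\big(z\,r_n(a,b)\big)=z^d\,r_n(p_\tau^*a,p_\tau^*b),\qquad M_n\big(z\,r_0(a,b)\big)=z^{e_n}\,r_n(a,b).\tag{4.2}$$

**Theorem 4.3.** *The maps (4.1) are holomorphic and have the following properties.*

*(a) $\Omega_n(\pi)(zv)=z^d\,\Omega_n(\pi)(v)$ and $\|\Omega_n(\pi)(v)\|=\|v\|^d$. The same holds for $M_n$, with $e_n$ in place of $d$.*

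*(b) $\Omega_n(\mathrm{id})=\mathrm{id}$, and $\Omega_n(\pi\circ\rho)=\Omega_n(\rho)\circ\Omega_n(\pi)$ for composable morphisms.*

*(c) $\Omega_n(\pi)\circ M_n=M_n\circ\Omega_0(\pi)$.*

**Proof.** Holomorphy and (a) hold because $\Gamma_n(\pi)$ and $\mu_n$ are holomorphic linear isometries. Every point of $\mathcal L_n(X)^\times$ has the form $z\,r_n(a,b)$, so (b) and (c) can be read off from (4.2). $\square$

## 5. The direct limit and the commensurability modular group

We first recall the setting of [BNS, §5]. Let $I(X)$ be the set of morphisms $\alpha:Y_\alpha\to X$ of $\mathcal S$. Write $\beta\succ\alpha$ if $\beta=\alpha\circ\theta$ for some morphism $\theta$. Base points make $\theta$ unique, and fiber products show that $I(X)$ is directed. The *universal commensurability Teichmüller space* is

$$\mathcal T_\infty(X)=\varinjlim_{\alpha\in I(X)}\mathcal T(Y_\alpha),\tag{5.1}$$

with connecting maps $\mathcal T(\theta)$. Continuity and holomorphy on such limits are understood stratum by stratum.

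A morphism $\pi:Y\to X$ embeds $I(Y)$ as a cofinal subset of $I(X)$, by $\alpha\mapsto\pi\circ\alpha$. It therefore induces a biholomorphism $\mathcal T_\infty(\pi):\mathcal T_\infty(Y)\to\mathcal T_\infty(X)$. Consequently every cycle of morphisms based at $X$, with arrows traversed in either direction, acts on $\mathcal T_\infty(X)$. These transformations form the *commensurability modular group* $CM_\infty(X)$. It is the group of such cycles modulo commuting triangles, and is isomorphic to the group of orientation preserving virtual automorphisms of $\pi_1(X)$. For the equivalence of these descriptions see [BN1, Proposition 2.10] and [BN2, Theorem 3.14].

Put $w(\alpha)=\operatorname{genus}(Y_\alpha)-1$, so that $w(\alpha\circ\theta)=w(\alpha)\deg\theta$. Coverings of every degree exist, so $\mathbb Q$ is the union of the groups $w(\alpha)^{-1}\mathbb Z$. Tensoring with $\mathbb C^*$ gives

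$$\varinjlim_{\alpha\in I(X)}\big(\mathbb C^*,\ z\mapsto z^{\deg\theta}\big)\ \cong\ \mathbb C^*\otimes_{\mathbb Z}\mathbb Q,\qquad [\alpha,z]\mapsto z\otimes \tfrac1{w(\alpha)} .\tag{5.2}$$

A *hermitian structure* on a principal $\mathbb C^*\otimes\mathbb Q$ bundle is a positive function with $\|(z\otimes q)\,u\|=|z|^q\|u\|$. Its unit vectors form a $U(1)\otimes\mathbb Q$ bundle.

We can now prove the theorem of Biswas, Nag and Sullivan.

**Theorem 5.3.** *Let $n$ be any integer and $X$ any object of $\mathcal S$.*

*(i) The principal $\mathbb C^*$ bundles $\mathcal L_n(Y_\alpha)^\times$, $\alpha\in I(X)$, with the holomorphic homomorphisms $\Omega_n(\theta)$, form a direct system. Its limit $\mathcal L_{n,\infty}(X)$ is a principal $\mathbb C^*\otimes\mathbb Q$ bundle over $\mathcal T_\infty(X)$. It has a hermitian structure whose unit vectors are the images of the Quillen unit vectors.*

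*(ii) Each $\mathcal T_\infty(\pi)$ lifts, functorially in $\pi$, to a holomorphic unitary isomorphism $\mathcal L_{n,\infty}(Y)\to\mathcal L_{n,\infty}(X)$. In particular, the action of $CM_\infty(X)$ on $\mathcal T_\infty(X)$ lifts to an action on $\mathcal L_{n,\infty}(X)$ by unitary automorphisms.*

*(iii) The Mumford isomorphisms induce an isomorphism*

$$\mathcal L_{0,\infty}(X)^{\otimes(6n^2-6n+1)}\ \cong\ \mathcal L_{n,\infty}(X).$$

*That is, they induce a biholomorphism $\mathcal L_{0,\infty}(X)\to\mathcal L_{n,\infty}(X)$ over $\mathcal T_\infty(X)$ which is equivariant relative to the automorphism $s\mapsto s^{e_n}$ of $\mathbb C^*\otimes\mathbb Q$. It preserves unit vectors and commutes with the maps in (ii).*

**Proof.** (i) The system is direct by Theorem 4.3(b). Write $[\alpha,v]$ for the class of $v\in\mathcal L_n(Y_\alpha)^\times$. By Theorem 4.3(a) and (5.2), the formulas

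$$\big(z\otimes \tfrac1{w(\alpha)}\big)\,[\alpha,v]=[\alpha,zv],\qquad \big\|[\alpha,v]\big\|=\|v\|^{1/w(\alpha)}$$

define an action and a hermitian structure.

Two points over the same point of $\mathcal T_\infty(X)$ are represented in one fiber at some finite stage, so the action is transitive on fibers. If $[\alpha,zv]=[\alpha,v]$, then $z^{\deg\theta}=1$ for some $\theta$, so $z\otimes\frac1{w(\alpha)}$ is the identity. Thus the action is free.

(ii) Define the lift by $[\alpha,v]\mapsto[\pi\circ\alpha,v]$. It is functorial in $\pi$. It is the identity on each stratum, and so is biholomorphic by cofinality. It respects the action and the norm because $w(\pi\circ\alpha)=w(\alpha)$.

Composing these lifts and their inverses, we let every cycle based at $X$ act unitarily on $\mathcal L_{n,\infty}(X)$. Commuting triangles act trivially, by functoriality. So we have an action of $CM_\infty(X)$.

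(iii) By Theorem 4.3(c), the map $[\alpha,v]\mapsto[\alpha,M_n(v)]$ is well defined. It is holomorphic and commutes with the maps in (ii). By Theorem 4.3(a), it preserves unit vectors and is equivariant relative to $s\mapsto s^{e_n}$. Since $e_n\geq1$ and $\mathbb C^*\otimes\mathbb Q$ is uniquely divisible, $s\mapsto s^{e_n}$ is an automorphism. Our map is therefore bijective on each fiber.

To see that the inverse is holomorphic, choose a covering $\theta$ of $Y_\alpha$ of degree $e_n$. The preimages under $M_n$ of a point $v\in\mathcal L_n(Y_\alpha)^\times$ differ by $e_n$-th roots of unity. They thus have a common image under $\Omega_0(\theta)$. This image depends holomorphically on $v$ and represents the inverse image of $[\alpha,v]$. $\square$

**Remark 5.4.** The only choices made were the phases of the $\mu_n$. Changing them multiplies each $\nu_n$ by a constant of modulus one in each genus. Multiplication by these constants identifies the old and new systems, with all their structure.

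The choices can also be removed altogether. Applying $\mu_n$ to the complex conjugate family and conjugating back gives another isometric Mumford isomorphism $c\mu_n$, with $|c|=1$. For $|z|=1$, this operation fixes $z\mu_n$ exactly when $z^2=c$. Requiring $\mu_n$ to be fixed thus determines it up to sign. Then $M_n$ is determined exactly, and each $\Omega_n(\pi)$ up to sign. A sign disappears after one further double covering. So $\mathcal L_{n,\infty}(X)$ is the same quotient of $\coprod_\alpha\mathcal L_n(Y_\alpha)^\times$ for every choice of signs, with the same norm, the same actions and the same Mumford isomorphism.

**Remark 5.5.** The linear maps of Theorem 3.4 show that the rational hermitian line bundles $\mathcal L_n(Y_\alpha)^{1/(12\deg\alpha)}$ are compatible under restriction. They define rational line bundles $\Lambda_n$ on $\mathcal T_\infty(X)$, and the $\mu_n$ give $\Lambda_n\cong\Lambda_0^{\,e_n}$. This recovers the variant stated in [BNS, (5.7) and (5.8)].
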